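\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sz}{size}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title{Approximating $(k,\ell)$-Median Clustering for Polygonal Curves\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(k,\ell)$-median problem one is given $n$ polygonal curves in $\R^d$ with at most $m$ vertices each, and seeks $k$ centers with at most $\ell$ vertices each that minimize the sum of continuous Fr\'echet distances from the curves to their nearest centers. Buchin, Driemel and Rohde gave a $(1+\eps)$-approximation whose centers have up to $2\ell-2$ vertices. Cheng and Huang obtained centers with $\ell$ vertices, in time $n\cdot m^{O(k\ell^2)}$ for fixed $k,\ell,d,\eps$. We give a randomized $(1+\eps)$-approximation with centers of at most $\ell$ vertices that runs in time
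\[
\ell^{O(1)}kd\,nm\log(1/\eps)+(k\ell/\eps)^{O(dk\ell)}\,m,
\]
which is linear in the size of the input. It rests on a splicing lemma, by which a near-optimal center can be reconstructed from $O(\ell)$ linear-time probes of random input curves. Under the Exponential Time Hypothesis, the exponential dependence on each of $k$, $\ell$ and $d$ is nearly optimal. In particular, for unbounded $k$ the problem is APX-hard already for $d=1$ and $\ell=8$, whereas it has a near-linear time approximation scheme under the discrete Fr\'echet distance.
\end{abstract}

\section{Introduction}

Trajectories and time series are naturally modeled as polygonal curves, and the Fr\'echet distance compares such curves regardless of how they were sampled. When curves are clustered, the centers should be short, so that they summarize their clusters and do not reproduce noise. This leads to the $(k,\ell)$-median problem of Driemel, Krivo\v{s}ija and Sohler~\cite{DKS}, where each of the $k$ centers may have $\ell$ vertices, and $\ell$ is typically much smaller than the complexity $m$ of the input curves.

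The main obstacle to a $(1+\eps)$-approximation is that a vertex of a good center can sit anywhere along a long edge, far from every input vertex. For $d\ge2$, the known schemes handle this by trying all tuples of grid points around input vertices. Their running-times are therefore polynomials in $m$ whose degrees grow with $k$ and $\ell$. We show that this enumeration is unnecessary, and we determine which exponential factors have to remain.

\subsection{Related Work}

For curves in $\R$ and fixed $k,\ell,\eps$, Driemel et al.~\cite{DKS} gave a $(1+\eps)$-approximation in time $\tilde O(nm)$. They also proved NP-hardness when $k$ is part of the input. The first scheme for $\R^d$ is due to Buchin, Driemel and Rohde~\cite{BDR}. It is a bicriteria algorithm: the centers have up to $2\ell-2$ vertices, and the running-time contains the factor $m^{O(k\ell)}$. Cheng and Huang~\cite{CH} removed the extra vertices. With failure probability $\delta$, their algorithm takes time
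\[
\tilde O\Big(n\cdot m^{O(k\ell^2)}\cdot\delta^{-O(k\ell)}\cdot(dk\ell/\eps)^{O((dk\ell/\eps)\log(1/\delta))}\Big).
\]
To our knowledge this is the best previous bound. Coresets~\cite{BR,MRSS} reduce the number of curves but leave their complexity unchanged. For $k=1$ and unbounded $\ell$, Buchin, Driemel and Struijs~\cite{BDS} showed that the exact problem is NP-hard, and W[1]-hard in $n$.

Much more is known for the discrete Fr\'echet distance, where the space of centers has bounded doubling dimension. Nath and Taylor~\cite{NT} gave a near-linear time scheme for fixed $k$. Driemel, H\"ockendorff, Psarros and Sohler~\cite{DHPS} obtained near-linear time for arbitrary $k$ when $d=1$, and with Yue~\cite{DHPSY} for every fixed $d$. Under the continuous distance the doubling dimension is unbounded~\cite{DKS}, so these methods do not apply.

\subsection{Our Contributions}

Let $\OPT$ be the minimum cost of $k$ centers with at most $\ell$ vertices each. Our main result is the following.

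\begin{theorem}\label{thm:main}
Given a set $T$ of $n$ polygonal curves in $\R^d$ of complexity at most $m$, integers $k\ge1$ and $\ell\ge2$, and $\eps,\delta\in(0,1/2]$, one can compute a set $C$ of at most $k$ curves, each of complexity at most $\ell$, such that $\cost(T,C)\le(1+\eps)\OPT$ with probability at least $1-\delta$. The worst-case running-time is
\[
\Big(\ell^{O(1)}kd\,nm\log(1/\eps)+(k\ell/\eps)^{O(dk\ell)}\,m\Big)\log(1/\delta).
\]
\end{theorem}

For fixed parameters this is $O(nm)$. A variant of the algorithm is polynomial in the dimension.

\begin{theorem}\label{thm:high}
Theorem~\ref{thm:main} also holds with $(k\ell/\eps)^{O(dk\ell)}m$ replaced by $d\cdot(2m)^{(k\ell/\eps)^{O(1)}}$.
\end{theorem}

In view of the discrete case, one might hope for a scheme that is also polynomial in $k$. There is none, and $\ell$ and $d$ cannot be removed from the exponent of Theorem~\ref{thm:main} either. By ETH we mean the Exponential Time Hypothesis for randomized algorithms.

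\begin{theorem}\label{thm:hard}
There is an absolute constant $\eps_0>0$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For $d=1$, $\ell=8$ and $m=28$, it is NP-hard to find a $(1+\eps_0)$-approximation. Under ETH it cannot be found in time $2^{O(k^c)}n^{O(1)}$ for any $c<1$. The same holds with $m=2\ell'+12$ if the returned centers may have any fixed number $\ell'\ge8$ of vertices.
\item[(b)] For $d=2$ and $k=1$, it is NP-hard to find a $(1+\eps_0)$-approximation. Under ETH it cannot be found in time $2^{O(\ell^c)}(nm)^{O(1)}$ for any $c<1$.
\item[(c)] For $k=1$ and $\ell=3$, under ETH there is no constant $c$ such that, for every fixed $\eps>0$, a $(1+\eps)$-approximation can be found in time $2^{o(d)}(nm)^c$.
\end{enumerate}
Parts (b) and (c) hold even if the returned center may have any number of vertices.
\end{theorem}

When the other parameters are fixed, Theorem~\ref{thm:main} has the factors $2^{O(k\log k)}$, $2^{O(\ell\log\ell)}$ and $2^{O(d)}$. So it is nearly optimal in each of these parameters separately. Part (c) also shows that the exponent of $m$ in Theorem~\ref{thm:high} cannot be an absolute constant.

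The algorithm works as follows. A coarse approximation $\pi$ of an optimal center provides a common time axis for all curves of its cluster. Once we know roughly \emph{when} each edge of the center is traversed, its vertices can be guessed from a set whose size does not depend on $m$. To learn these times, we prolong an edge that is already known and ask a random input curve how long it can follow it. The answer either reveals a new edge of the center, or shows that the center can be modified, without extra vertices, so that it has a new edge at a known time.

Several ingredients come from earlier work. Modifying an optimal center at the expense of a small quantile of the curves is the idea behind the advanced shortcutting of~\cite{BDR}. Cheng and Huang~\cite{CH} also control vertices along long edges by a discrete family of lines. We combine the clusters by sensitivity sampling~\cite{LS,FL}. Theorem~\ref{thm:high} uses the iterative subspace construction that goes back to~\cite{BHI}, and which was applied to curves in~\cite{MRSS}. The small zigzags in the proof of Theorem~\ref{thm:hard}(a) play a role similar to that of the buffer gadgets in~\cite{BDS}.

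\subsection{Organization}

After the preliminaries, Section~\ref{sec:simpl} gives a linear-time simplification algorithm. Section~\ref{sec:splice} introduces the time axis and proves the splicing lemma. Section~\ref{sec:cand} generates candidates for one center, and Section~\ref{sec:k} derives Theorems~\ref{thm:main} and~\ref{thm:high} from this. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean norm and $B(x,r)$ for the closed ball. Running-times refer to the real RAM with square roots. All constants in $O(\cdot)$ are absolute.

\begin{definition}[polygonal curve, Fr\'echet distance]
A polygonal curve joins a sequence of points, its vertices, by line segments. The class of such curves in $\R^d$ with at most $m$ vertices is $\X^d_m$. For curves $\sigma,\tau\colon[0,1]\to\R^d$ we set
$d_F(\sigma,\tau)=\inf_{f,g}\max_t\norm{\sigma(f(t))-\tau(g(t))}$,
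where $f,g$ range over the continuous non-decreasing surjections of $[0,1]$ onto itself. A pair $(f,g)$ is called a matching.
\end{definition}

For polygonal curves the infimum is attained. It is not changed if $f$ is the identity and $g$ is a bijection.

\begin{definition}[$(k,\ell)$-median clustering]
Given $T\subset\X^d_m$ with $|T|=n$, find $C\subset\X^d_\ell$ with $|C|\le k$ that minimizes $\cost(T,C)=\sum_{\tau\in T}d_F(\tau,C)$, where $d_F(\tau,C)=\min_{c\in C}d_F(\tau,c)$.
\end{definition}

We allow $T$ to be a multiset. In the reductions, copies can be made distinct by negligible translations. We use the following known results.

\begin{lemma}[\cite{AG}]\label{lem:AG}
For $\sigma\in\X^d_\ell$, $\tau\in\X^d_m$ and $r\ge0$, one can decide in time $O(d\ell m)$ whether $d_F(\sigma,\tau)\le r$ and, if so, find a piecewise linear matching with $O(m+\ell)$ pieces that certifies it. The exact distance can be computed in time $d(\ell m)^{O(1)}$.
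\end{lemma}

\begin{lemma}[{\cite[Lemma 7.1]{BDG}}]\label{lem:four}
For $\tau\in\X^d_m$, a curve $\pi\in\X^d_\ell$ with $d_F(\tau,\pi)\le4\,d_F(\tau,\X^d_\ell)$ can be computed in time $dm^{O(1)}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.1]{AV}}]\label{lem:seed}
Given $n$ points of a metric space, one can select at most $k$ of them at random, using $O(nk)$ distance computations, so that their expected $k$-median cost is $O(\log(k+1))$ times the optimum.
\end{lemma}

\section{Simplification in Linear Time}\label{sec:simpl}

We first shrink a curve to $O(\ell\log m)$ vertices by refining only its $\ell$ worst blocks, and then apply Lemma~\ref{lem:four}.

\begin{lemma}\label{lem:simpl}
For $\tau\in\X^d_m$ one can compute in time $\ell^{O(1)}dm$ a curve $\pi_\tau\in\X^d_\ell$ and a number $e_\tau$ with $d_F(\tau,\pi_\tau)\le e_\tau\le24\,d_F(\tau,\X^d_\ell)$.
\end{lemma}
\begin{proof}
Let $e=d_F(\tau,\X^d_\ell)$. A \emph{block} is a subcurve between two vertices, and its \emph{shortcut} is the segment joining them. Let $\rho$ be the distance between a block and its shortcut. Let $x_i$ be the point of the shortcut closest to the $i$-th vertex $v_i$ of the block, let $\bar x_i$ be the farthest along among $x_1,\dots,x_i$, and let $\err=\max_i\norm{v_i-\bar x_i}$. This number is computed in linear time, and $\err\ge\rho$. An optimal matching maps the $v_i$ to a monotone sequence $y_i$ with $\norm{x_i-y_i}\le\norm{v_i-y_i}\le\rho$. Hence $\norm{\bar x_i-y_i}\le\rho$ and $\err\le2\rho$.

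The curve $\tau$ can be cut into fewer than $\ell$ subcurves, each within distance $e$ of a segment. A block inside one of them is within $e$ of a segment, so it has $\rho\le2e$. Thus, among blocks with disjoint interiors, at most $\ell$ have $\err>4e$.

Start with $\tau$ as the only active block. In each round, retire the active blocks that consist of one edge and halve the others. Of the halves, keep the $\ell$ with largest $\err$ active and retire the rest. Every retired block has $\err\le4e$. There are $O(\log m)$ rounds, and their total time is $O(d\ell m+\ell^2\log m)$ because the block lengths decrease geometrically. The shortcuts of the retired blocks form a curve $\tau'$ with $O(\ell\log m)$ vertices. If $e'\le4e$ is their largest $\err$, then $d_F(\tau,\tau')\le e'$. Lemma~\ref{lem:four} applied to $\tau'$ gives $\pi_\tau$ with $d_F(\tau',\pi_\tau)\le20e$. Put $e_\tau=e'+d_F(\tau',\pi_\tau)$.
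\end{proof}

\begin{corollary}\label{cor:eval}
Given $\pi_\tau$, $e_\tau$ and $\sigma\in\X^d_\ell$, a number between $d_F(\tau,\sigma)$ and $(1+\eps)d_F(\tau,\sigma)$ can be computed in time $\ell^{O(1)}dm\log(1/\eps)$.
\end{corollary}
\begin{proof}
The number $e_\tau+d_F(\pi_\tau,\sigma)$ lies between $d_F(\tau,\sigma)$ and $49\,d_F(\tau,\sigma)$. Continue by bisection with Lemma~\ref{lem:AG}.
\end{proof}

\section{Timed Curves and Splicing}\label{sec:splice}

In this section and the next, a reference curve $\pi\in\X^d_\ell$ is fixed and $R=1/(10\ell)$. Moreover, $M$ is an integer that exceeds $\ell^2$ by a sufficiently large constant factor. The constants in $O(\cdot)$ do not depend on this factor.

\begin{definition}[timed curve]
A timed curve is a continuous map $\gamma\colon\R\to\R^d$ with \emph{knots} $t_1<\dots<t_j$, such that $\gamma$ is affine on each \emph{edge} $[t_i,t_{i+1}]$ and constant on $(-\infty,t_1]$ and on $[t_j,\infty)$. It traces a curve in $\X^d_j$. A \emph{line} is an affine map $\R\to\R^d$, and its \emph{velocity} is its derivative.
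\end{definition}

We time $\pi$ by arc length, with first knot $0$ and last knot $L$. In particular, $\pi$ is $1$-Lipschitz. A curve $\tau$ is \emph{near} if $d_F(\tau,\pi)\le2R$.

\begin{definition}[following]
A map $\gamma\colon\R\to\R^d$ \emph{$r$-follows} a timed curve $\tau$ on an interval $I$ if there is a continuous non-decreasing $h\colon I\to\R$ with $|h(t)-t|\le1$ and $\norm{\tau(t)-\gamma(h(t))}\le r$ for all $t\in I$.
\end{definition}

The next lemma shows that the restriction $|h(t)-t|\le1$ costs nothing for centers with few vertices.

\begin{lemma}[synchronization]\label{lem:sync}
Every near curve $\tau\in\X^d_m$ can be timed, in time $O(d\ell m)$ and with $O(m+\ell)$ knots, so that $\norm{\tau(t)-\pi(t)}\le3R$ for all $t$. If $\sigma\in\X^d_\ell$ is timed by arc length and $d_F(\sigma,\tau)<r\le2R$, then $\sigma$ $r$-follows $\tau$ on $\R$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:AG} gives a subdivision $x_1,\dots,x_J$ of $\tau$, with $J\ge2$ and repetitions allowed, and times $0=u_1\le\dots\le u_J=L$ that include the knots of $\pi$, such that $\norm{x_i-\pi(u_i)}\le2R$. Give $x_i$ the time $t_i=u_i+iR/J$. The first claim follows because $\pi$ is $1$-Lipschitz.

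Let $\sigma$ have length $L'$. There is a continuous non-decreasing surjection $h\colon[t_1,t_J]\to[0,L']$ with $\norm{\tau(t)-\sigma(h(t))}\le r$. For $t\in[t_1,t_J]$, the prefixes $\sigma|_{[0,h(t)]}$ and $\pi|_{[0,t]}$ are at Fr\'echet distance at most $5R$. A curve within distance $s$ of a curve with $j$ edges is shorter than the latter by at most $2sj$. Both prefixes have at most $\ell-1$ edges, so $|h(t)-\min(t,L)|\le10R(\ell-1)$. Since $t\le L+R$, we get $|h(t)-t|\le1$. Extend $h$ to $\R$ with slope $1$.
\end{proof}

From now on every near curve $\tau$ carries this timing. We use three simple facts.
\begin{itemize}
\item[(F1)] If a timed curve $\gamma$ $r$-follows $\tau$ on $\R$, then $d_F(\gamma,\tau)\le r$.
\item[(F2)] If $\gamma$ $r$-follows $\tau$ on $I$ and $\norm{\gamma-\gamma'}\le s$ on $I+[-1,1]$, then $\gamma'$ $(r+s)$-follows $\tau$ on $I$.
\item[(F3)] If $\gamma$ $2$-follows $\tau$ on $I$ and $[u-1,u+1]\subseteq I$, then $\norm{\gamma(u)-\pi(u)}\le4$.
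\end{itemize}
For (F3), pick $t$ with $h(t)=u$ and pass from $\gamma(u)$ to $\pi(u)$ through $\tau(t)$ and $\pi(t)$.

To \emph{splice} $\gamma_0$ into $\gamma_1$ on $[x,y]$ means to form the map that equals $\gamma_0$ up to $x$, is affine on $[x,y]$, and equals $\gamma_1$ from $y$ on.

\begin{lemma}[splicing]\label{lem:splice}
Let $\gamma_0,\gamma_1$ be affine on $J=[a,b]$ and let $r\le2$. Suppose that $\gamma_0$ $r$-follows $\tau$ on $(-\infty,b]$ and $\gamma_1$ $r$-follows $\tau$ on $[a,c]$, where $b\le c\le\infty$. Let $[x,y]\subseteq[a+1,b-1]$ satisfy $M\le y-x\le2(b-a)/M$. Then the splice $\gamma$ of $\gamma_0$ into $\gamma_1$ on $[x,y]$ $(r+O(1/M))$-follows $\tau$ on $(-\infty,c]$.
\end{lemma}
\begin{proof}
Let $v_0,v_1$ be the velocities on $J$. By (F3) and $b-a\ge M^2/2$, we have $\norm{\gamma_0-\gamma_1}=O(1)$ on $J$, $\norm{v_i}=O(1)$, and $\norm{v_0-v_1}=O(1/(b-a))$. Let $\omega$ be $0$ up to $x$, affine on $[x,y]$, and $1$ from $y$ on. The map $\tilde\gamma=(1-\omega)\gamma_0+\omega\gamma_1$ satisfies
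\[
\norm{\tilde\gamma-\gamma}=\omega(1-\omega)(y-x)\norm{v_0-v_1}=O(1/M).
\]
Let $h_0,h_1$ witness the two assumptions. Omitting terms with coefficient zero, put
\[
f=(1-\omega)h_0+\omega h_1,\qquad z=(1-\omega)\,\gamma_0\circ h_0+\omega\,\gamma_1\circ h_1 .
\]
Then $|f(t)-t|\le1$, and $\norm{z(t)-\tau(t)}\le r$ because balls are convex.

We compare $\tilde\gamma(f(t))$ with $z(t)$. The weights $\omega(f(t))$ and $\omega(t)$ differ by at most $1/M$, and they differ only if $f(t)\in J$. Replacing the former by the latter thus changes $\tilde\gamma(f(t))$ by $O(1/M)$. The remaining difference to $z(t)$ is zero for $t\notin[x,y]$, and otherwise equals $\omega(1-\omega)(h_1-h_0)(v_0-v_1)$ evaluated at $t$. Therefore $\norm{\gamma(f(t))-\tau(t)}\le r+O(1/M)$.

It remains to make $f$ monotone. It is non-decreasing before $x$ and after $y$. Let $s<t$ lie in $[x,y]$. If $t-s\ge2$, then $f(s)\le f(t)$. Otherwise
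\[
f(t)-f(s)\ge(\omega(t)-\omega(s))(h_1(s)-h_0(s))\ge-4/M.
\]
So $h(t)=\max_{s\le t}f(s)$ is continuous and non-decreasing, with $|h(t)-t|\le1$ and $0\le h(t)-f(t)\le4/M$. If $h(t)\ne f(t)$, then both values lie in $[x-1,y+1]\subseteq J$, where $\gamma$ has speed $O(1)$. Hence $h$ is the required witness.
\end{proof}

For a timed curve $\sigma$ and a knot $s_0$ other than the first, the \emph{prolongation} $\sigma^-$ equals $\sigma$ up to $s_0$ and then continues along the line of the edge ending at $s_0$. If a prolongation can be followed for a long time, we may postpone the next edges of $\sigma$.

\begin{lemma}[postponing]\label{lem:post}
Let $\sigma$ have at most $\ell$ knots, let $s_0<\dots<s_q$ be consecutive knots with $q\ge1$, and let $\sigma^-$ be the prolongation at $s_0$. Let $g\ge1$ and $b$ satisfy
\[
s_0+M^3g\le b\le s_q\qquad\text{and}\qquad s_1\le b+g.
\]
There is a timed curve $\sigma'$ with the following properties.
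\begin{enumerate}
\item It has the same knots as $\sigma$ outside $[s_0,s_q)$. The edge that ended at $s_0$ is prolonged. After it comes an edge $e'\subseteq[b-M^3g,b+g]$ of length at least $Mg$, and then at most $q-1$ further edges up to $s_q$.
\item If $r\le2$, $\sigma$ $r$-follows $\tau$ on $\R$, and $\sigma^-$ $r$-follows $\tau$ on $(-\infty,b]$, then $\sigma'$ $(r+O(1/M))$-follows $\tau$ on $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The knots cut $[b-M^3g,b]$ into at most $M$ pieces, so some piece $J\subseteq[s_i,s_{i+1}]$ has length at least $M^2g$. Let $y=\max J-1$ and $x=y-Mg$. Splice $\sigma^-$ into $\sigma$ on $[x,y]$ and apply Lemma~\ref{lem:splice}. This replaces the knots $s_0,\dots,s_i$ by $x$ and $y$. If $i\ge1$, we are done with $e'=[x,y]$.

If $i=0$, then $\max J=\min(s_1,b)$, so $s_1-y\le g+1$. By (F3), the velocities before and after $y$ differ by $\norm{\sigma(x)-\sigma^-(x)}/(Mg)\le8/(Mg)$. Deleting the knot $y$ therefore moves the curve by $O(1/M)$. We use (F2) and take $e'=[x,s_1]$.
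\end{proof}

Both lemmata have mirror images, obtained by reversing time.

\section{Candidates for $(1,\ell)$-Median by Probing}\label{sec:cand}

Here we present Algorithm~\ref{alg:cand}. It receives the reference curve $\pi$, a radius $R>0$, an accuracy $\eta\in(0,1/2]$, and sampling access to a probability distribution $p$ on $T$. Its aim is to match an unknown center in the following sense.

\begin{definition}[good candidate]\label{def:good}
Let $\sigma^*\in\X^d_\ell$ with $d_F(\sigma^*,\pi)\le R$. A curve $\sigma\in\X^d_\ell$ is $\eta$-good for $\sigma^*$ if
\[
d_F(\sigma,\tau)\le d_F(\sigma^*,\tau)+\eta R
\]
holds for $\tau=\pi$, and for all $\tau\in T$ with $d_F(\sigma^*,\tau)\le R$ outside an exceptional set of $p$-mass at most $\eta$.
\end{definition}

We rescale so that $R=1/(10\ell)$. Let $M=\lceil c_1\ell^2/\eta\rceil$, $Q=M^{10}$ and $N=M^{12}$, where $c_1$ is a large constant. Let $Y$ be a set that has a point within $1/M$ of every point of $B(0,5)$. The points of a grid of width $1/(M\sqrt d)$ in $B(0,6)$ will do, and by a volume argument there are $M^{O(d)}$ of them. Let $\bar p$ be the distribution that returns $\pi$ with probability $1/2$ and otherwise draws from $p$.

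The algorithm grows a set $A$ of times, called \emph{anchors}. A \emph{scale} is a number $1+|a-a'|$ with $a,a'\in A$, possibly equal. A line $\lambda$ is \emph{anchored} if $\lambda(a)\in\pi(a)+Y$ for two distinct anchors $a$. There are four kinds of \emph{moves}.
\begin{description}
\item[Grid.] Choose an anchor $a$, a scale $g$ and an integer $i$ with $|i|\le N^2$. Add $a+ig/N$ to $A$.
\item[Crossing.] Choose two anchored lines $\lambda,\lambda'$ whose velocities differ by a vector of norm $\theta>0$. Add the time $t^*$ that minimizes $\norm{\lambda(t)-\lambda'(t)}$, and add $t^*+1/\theta$.
\item[Probe.] Choose an anchored line $\lambda$, anchors $u,c$, and $r\in\{1/M,2/M,\dots,2\}$. Draw $\tau$ from $\bar p$. If $\tau$ is near, add the time $b$ between $u$ and $c$ that is farthest from $u$ and such that $\lambda$ $r$-follows $\tau$ on the interval between $u$ and $b$.
\item[Idle.] Do nothing.
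\end{description}
A move that cannot be carried out has no effect. Below, $c_2$ is a suitable constant.

\begin{algorithm}[H]
\caption{$(1,\ell)$-Median Candidate by Probing}\label{alg:cand}
\begin{algorithmic}[1]
\Procedure{Candidate}{$p,\pi,R,\eta$}
\State $A\gets$ the knots of $\pi$
\For{$c_2\ell$ steps}
\State make a move, choosing its kind and its parameters uniformly at random
\EndFor
\State choose $j\in\{1,\dots,\ell\}$ uniformly at random
\State \Return a curve with $j$ vertices drawn uniformly and independently from $\pi(A)+Y$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cand}
For every $\sigma^*\in\X^d_\ell$ with $d_F(\sigma^*,\pi)\le R$, Algorithm~\ref{alg:cand} returns an $\eta$-good curve for $\sigma^*$ with probability at least $(\eta/\ell)^{O(d\ell)}$.
\end{theorem}

For the proof we describe a favorable run. Since $|A|=O(\ell)$, every move has $M^{O(d)}$ parameter choices. When we say that we \emph{make} a move, we condition on the algorithm making it. Given the past, this event will always have probability at least $M^{-O(d)}$.

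\begin{definition}[located, visible]
The size of an interval $I=[t,t']$ is $\sz(I)=1+t'-t$. It is \emph{located} if there are anchors within $\sz(I)/10$ of $t$ and of $t'$. It is \emph{$K$-visible} if $I\subseteq[a-Kg,a+Kg]$ for an anchor $a$ and a scale $g\le K\sz(I)$.
\end{definition}

Along the run we maintain a \emph{state}, which the algorithm does not see. It consists of a timed curve $\sigma$ with at most $\ell$ knots, a set $G\ni\pi$ of near curves, and radii $r_\tau\le2$ that are multiples of $1/M$. We require that $\sigma$ $r_\tau$-follows $\tau$ on $\R$ for every $\tau\in G$, and that the one-point intervals at the first and the last knot of $\sigma$ are located. By (F3), $\norm{\sigma-\pi}\le4$ everywhere. The following facts are immediate from the definitions.
\begin{itemize}
\item[(G1)] If $g$ is a scale and $t$ is within $Ng$ of an anchor, one grid move creates an anchor within $g/N$ of $t$, on a prescribed side of $t$.
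\item[(G2)] A located interval $I$ provides a scale $g\in[0.8\sz(I),1.2\sz(I)]$, and both its ends are within $g/8$ of anchors.
\item[(G3)] Two grid moves locate an $M^{11}$-visible interval.
\item[(G4)] Let $e$ be a located edge of $\sigma$ of length more than $9$. Two grid moves create anchors in its first and last third. Then some anchored line is within $1/M$ of $\sigma$ at these anchors, and so within $O(1/M)$ of $\sigma$ on $e$.
\end{itemize}

The input curves enter only through the next lemma.

\begin{lemma}[probing]\label{lem:probe}
Let $e$ be a located edge of $\sigma$ of size at least $M^3$, on which $\sigma$ agrees with an anchored line $\lambda$. Let $s_0$ be its right end, $\sigma^-$ the prolongation at $s_0$, and $c\ge s_0$ an anchor. Two moves create an anchor $b\in[s_0-1,c]$ such that $\sigma^-$ $(r_\tau+O(1/M))$-follows $\tau$ on $(-\infty,b]$, for all $\tau\in G$ outside a set of $\bar p$-mass less than $1/M$.
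\end{lemma}
\begin{proof}
Create an anchor $u$ in the middle third of $e$. For $\tau\in G$ let $b_\tau$ be the result of probing $\tau$ with $\lambda,u,c,r_\tau$. Since $\lambda=\sigma$ on $e$, we have $b_\tau\ge s_0-1$. Let $b_0$ be minimal such that $\{\tau\in G\mid b_\tau\le b_0\}$ has mass at least $1/M$. It exists because $\pi\in G$. With probability at least $M^{-O(d)}$, the next move probes a curve $\tau$ of this set with $\lambda,u,c,r_\tau$. Its result $b$ is at most $b_0$, so the curves with $b_\tau<b$ have mass less than $1/M$. For every other $\tau\in G$, the line $\lambda$ $r_\tau$-follows $\tau$ on $[u,b]$. Apply Lemma~\ref{lem:splice} to $\sigma$ and $\lambda$ with $J=[u,s_0-1]$. They coincide on $J$, so the splice is $\sigma^-$.
\end{proof}

We now show that one more edge can always be located, possibly after modifying $\sigma$.

\begin{lemma}[progress]\label{lem:progress}
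Suppose that all radii are at most $3/2$ and some edge of $\sigma$ is not located. Then $O(1)$ moves lead to a state with fewer unlocated edges. The radii grow by $O(1/M)$, and $G$ loses $\bar p$-mass at most $2/M$.
\end{lemma}
\begin{proof}
Take a maximal run of consecutive unlocated edges, with knots $s_0<\dots<s_q$. Let $E=[s_0,s_q]$ and $W=\sz(E)$. If $E$ is $Q$-visible, or becomes so after one of the moves below, then the longest edge of the run is $MQ$-visible. We locate it by (G3) and are done. So we may assume throughout that $E$ is not $Q$-visible, which implies:
\begin{equation}\label{eq:gap}
\text{if $g\le QW$ is a scale and some anchor is within $Qg/2$ of $E$, then $g<2W/Q$.}\tag{$*$}
\end{equation}

Let $e^-$ and $e^+$ be the edges just before and after the run. If one does not exist, use the one-point interval at the first or last knot instead. Both are located. Let $g^-$ and $g^+$ be their scales from (G2). By \eqref{eq:gap}, each of $e^\pm$ is either \emph{huge}, with $g^\pm>QW$, or \emph{tiny}, with $g^\pm<2W/Q$. If both were tiny, the anchors near $s_0$ and $s_q$ would give a scale in $[W/2,2W]$, contradicting \eqref{eq:gap}. By symmetry, let $e^-$ be huge.

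For each huge neighbor $e^\pm$, take an anchored line $\lambda^\pm$ from (G4) and move the two vertices of $e^\pm$ onto it, keeping the knots. By (F2) the radii grow by $O(1/M)$. Let $\sigma^-$ be the prolongation at $s_0$. If $e^+$ is huge, let $\sigma^+$ be the backward prolongation at $s_q$. Below, ``follows'' refers to all curves that remain in $G$, with radii increased by $O(1/M)$.

In each case we replace the run by one $Q$-visible edge and at most $q-1$ other edges. Outside the run, the only edges whose time intervals change are huge neighbors, and their inner ends move by at most $g^\pm/5$. So they remain $2$-visible. Locating them and the new edge by (G3) completes the proof.

\medskip\noindent\textbf{Case 1:} $e^+$ is tiny.

Create an anchor $c\in[s_q-g^+,s_q]\subseteq E$. Lemma~\ref{lem:probe} gives an anchor $b\in[s_0-1,c]$ such that $\sigma^-$ follows on $(-\infty,b]$. The scale $g=\max(g^+,1+c-b)$ is at most $W+1$, so $g<2W/Q$ by \eqref{eq:gap}. Thus $s_q\le b+2g$ and $b-s_0\ge W-3g\ge2M^3g$. Apply Lemma~\ref{lem:post} with parameters $(b,2g)$. The new edge is $Q$-visible through the anchor $b$ and the scale $g$.

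\medskip\noindent\textbf{Case 2:} $e^+$ is huge.

Let $g_0=\min(g^-,g^+)$. Create anchors $c^-\in[s_0-g_0/10,s_0]$ and $c^+\in[s_q,s_q+g_0/10]$. Lemma~\ref{lem:probe} and its mirror image give anchors $b\in[s_0-1,c^+]$ and $a\in[c^-,s_q+1]$ such that $\sigma^-$ follows on $(-\infty,b]$ and $\sigma^+$ follows on $[a,\infty)$.

If $b-a\ge M^2$, then both prolongations are affine on $J=[a,b]$. Splice $\sigma^-$ into $\sigma^+$ on $[b-1-M,b-1]$. This replaces the whole run by one edge, which is $Q$-visible through $b$ and the scale $1$.

So assume $b-a<M^2$. Then $b$ is within $M^2+1$ of $E$, and the scale $g_1=1+|a-b|$ is at most $QW$. By \eqref{eq:gap}, $g_1<2W/Q$. Let $t$ be the point of $E$ closest to $b$, and let $g=2M^2g_1$. Then $a,b\in[t-g,t+g]$, so
\[
\text{$\sigma^-$ follows on $(-\infty,t-g]$}\qquad\text{and}\qquad\text{$\sigma^+$ follows on $[t+g,\infty)$.}
\]
Let $\alpha=t-s_0$ and $\beta=s_q-t$. The situation is now symmetric, so assume $\alpha\ge\beta$. Then $\alpha\ge W/3\ge M^7g$. Unless stated otherwise, the new edge below is $Q$-visible through $b$ and $g_1$.

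\smallskip\noindent\textbf{Case 2.1:} $s_1\le t+2M^3g$. Apply Lemma~\ref{lem:post} with parameters $(t-g,3M^3g)$.

\smallskip\noindent\textbf{Case 2.2:} $s_1>t+2M^3g$ and $q\ge2$. Then $s_{q-1}\ge t$ and $s_q\ge t+g+M^3g$. Apply the mirror image of Lemma~\ref{lem:post} with parameters $(t+g,g)$.

\smallskip\noindent\textbf{Case 2.3:} $q=1$ and $\beta>2M^3g$. On $E$, the curve $\sigma$ agrees with a line $\lambda$. Let $v,v^-,v^+$ be the velocities of $\lambda,\lambda^-,\lambda^+$. The difference $\lambda-\lambda^-$ vanishes at $s_0$, and by (F3) it has norm at most $8$ at $t-g-1$. Arguing likewise for $\lambda^+$, we get
\begin{equation}\label{eq:vel}
\norm{v-v^-}\le16/\alpha,\qquad\norm{v-v^+}\le16/\beta,\qquad\theta:=\norm{v^+-v^-}\le32/\beta.
\end{equation}

Suppose first that $\theta\beta\ge1/M$. A crossing move with $\lambda^-$ and $\lambda^+$ creates the scale $g_2=1+1/\theta$, which lies in $[\beta/32,\,1+M\beta]$. The anchor $b$ is within $g\le g_2$ of $E$, so $g_2<2W/Q$ by \eqref{eq:gap}. Hence $s_1\le t-g+Mg_2$ and $t-g-s_0\ge M^4g_2$. Apply Lemma~\ref{lem:post} with parameters $(t-g,Mg_2)$. The new edge is $Q$-visible through $b$ and $g_2$.

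Finally suppose that $\theta\beta<1/M$. We contract the edge from both sides. Let
\[
x=\frac{\alpha}{\alpha+\beta}M^2g+2Mg,\qquad y=\frac{\beta}{\alpha+\beta}M^2g+2Mg.
\]
Splice $\sigma^-$ into $\sigma$ on $[t-x,t-g-1]$, using $J=[s_0,t-g]$. Splice the result into $\sigma^+$ on $[t+g+1,t+y]$, using $J=[t+g,s_1]$. Lemma~\ref{lem:splice} applies both times, since $x,y\in[2Mg,2M^2g]$ and both intervals $J$ have length at least $M^3g$. The knots $s_0,s_1$ have been replaced by four knots, and we show that the middle two can be deleted.

Let $\kappa$ be the line that agrees with $\lambda^-$ at $t-x$ and with $\lambda^+$ at $t+y$. Then
\[
\kappa(t)=\frac{y\,\lambda^-(t)+x\,\lambda^+(t)}{x+y}+\frac{xy}{x+y}\,(v^+-v^-).
\]
The same formula with $(\alpha,\beta)$ in place of $(x,y)$ gives $\lambda(t)$. In both formulas the last term has norm at most $\beta\theta<1/M$. The weights $y/(x+y)$ and $\beta/(\alpha+\beta)$ differ by at most $2/M$, and $\norm{\lambda^-(t)-\lambda^+(t)}\le32$ by \eqref{eq:vel}. Therefore $\norm{\kappa(t)-\lambda(t)}=O(1/M)$. At time $t-x$ the two lines are within distance $8$, and $x\ge2Mg$. So they are within $O(1/M)$ at the times $t\pm(g+1)$. Deleting these two knots moves the curve by $O(1/M)$, and leaves the single edge $[t-x,t+y]$.
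\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cand}]
Initially, let $\sigma$ be $\sigma^*$ timed by arc length. Let $G$ consist of $\pi$ and all $\tau\in T$ with $d_F(\sigma^*,\tau)\le R$. These curves are near. Let $r_\tau$ be the least multiple of $1/M$ that exceeds $d_F(\sigma^*,\tau)$. By Lemma~\ref{lem:sync}, $\sigma$ $r_\tau$-follows $\tau$. The first knot of $\sigma$ is the anchor $0$. The last is within $1$ of the anchor $L$, by the length estimate in the proof of Lemma~\ref{lem:sync}, and one grid move locates it. So we have a state.

After fewer than $\ell$ applications of Lemma~\ref{lem:progress}, all edges are located. The radii have grown by $O(\ell/M)$, so they stay below $3/2$. The set $G$ has lost $\bar p$-mass at most $2\ell/M$. In particular it still contains $\pi$, and it has lost $p$-mass at most $4\ell/M\le\eta$.

It remains to round the vertices. For a knot $t_j$, let $L_j$ be the length of the shorter adjacent edge, with $L_j=0$ for the first and last knot. Let $\theta_j$ be the norm of the change in velocity at $t_j$. We find a time $t'_j$ within distance $1$ of an anchor such that
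\begin{equation}\label{eq:round}
|t'_j-t_j|=O(L_j/M)\qquad\text{and}\qquad\theta_j\,|t'_j-t_j|=O(1/M).
\end{equation}
If $L_j\le9$, take $t'_j=t_j$. If $L_j>9$ and $\theta_jL_j\le1$, use (G2) and a grid move. Otherwise take anchored lines for the two adjacent edges from (G4). They are within $O(1/M)$ of each other at $t_j$. Their velocities have errors $O(1/(ML_j))$, so they differ by some $\theta\ge\theta_j/2$. A crossing move creates $t'_j=t^*$. The distance of the lines at $t_j$ is at least $\theta|t^*-t_j|$, which gives \eqref{eq:round}.

Let $\sigma'$ interpolate $\sigma$ at the knots $t'_j$. By \eqref{eq:round} these are increasing, and the interior of $[t'_j,t'_{j+1}]$ contains no knots of $\sigma$ except possibly $t_j$ and $t_{j+1}$. On this interval the interpolation error is at most $\theta_j|t'_j-t_j|+\theta_{j+1}|t'_{j+1}-t_{j+1}|=O(1/M)$. Each vertex $\sigma(t'_j)$ is within $5$ of $\pi(A)$, and so within $1/M$ of $\pi(A)+Y$. Moving the vertices there gives a possible output $\sigma''$. By (F1) and (F2), every $\tau\in G$ satisfies
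\[
d_F(\sigma'',\tau)\le d_F(\sigma^*,\tau)+O(\ell/M)\le d_F(\sigma^*,\tau)+\eta R,
\]
if $c_1$ is large enough. We have used $O(\ell)$ moves, and we let the remaining ones be idle. The probability of this run, and of then returning $\sigma''$, is at least $M^{-O(d\ell)}$.
\end{proof}

\begin{theorem}\label{thm:candtime}
Algorithm~\ref{alg:cand} draws $O(\ell)$ curves from $p$ and has running-time $(\ell/\eta)^{O(d)}m$.
\end{theorem}
\begin{proof}
The set $Y$ can be listed in time $M^{O(d)}$. Only the probes depend on $m$. A probe first times $\tau$ by Lemma~\ref{lem:sync}. For each edge of $\tau$, the pairs $(t,s)$ with $t$ in that edge, $|s-t|\le1$ and $\norm{\tau(t)-\lambda(s)}\le r$ form a convex region, bounded by a conic and a constant number of straight lines. For $u\le c$, we propagate the least reachable $s$ from edge to edge, as in~\cite{AG}. In the first edge that cannot be passed, we compute the largest reachable $t$. This takes time $O(d)$ per edge. The case $u>c$ is symmetric.
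\end{proof}

In high dimensions we first guess a small subspace.

\begin{corollary}\label{cor:high}
A variant of Algorithm~\ref{alg:cand} returns a $3\eta$-good curve for $\sigma^*$ with probability at least $1/F_0$, using at most $F_0$ draws and time $dF_0$, where $F_0=(\ell m/\eta)^{O(\ell^2/\eta^2)}$.
\end{corollary}
\begin{proof}
If $\pi$ and the target curve lie in a known linear subspace $V$, we can choose $Y\subset V$. All curves and lines constructed in the proof of Theorem~\ref{thm:cand} then stay in $V$, so $d$ can be replaced by $\dim V$ in the exponents. The input curves need not lie in $V$.

Start with $V$ spanned by the vertices of $\pi$. Choose a random integer between $0$ and $\ell/\eta^2$. That many times, draw $\tau$ from $p$ and add the two vertices of a random edge of $\tau$ to $V$. Then run Algorithm~\ref{alg:cand} in $V$ with radius $2R$.

Let $P$ be the orthogonal projection onto the current $V$. Call $\tau$ \emph{harmed} if $d_F(\tau,P\sigma^*)>d_F(\tau,\sigma^*)+\eta R$. In an optimal matching of a harmed $\tau$ with $\sigma^*$, some matched points $x$ on $\tau$ and $y$ on $\sigma^*$ satisfy $\norm{x-Py}>\norm{x-y}+\eta R$. After the edge containing $x$ is added, the new projection $P'$ satisfies $\norm{x-P'y}\le\norm{x-y}$. Hence $\norm{P'y-Py}>\eta R$, and by convexity the same holds for some vertex of $\sigma^*$. By Pythagoras, the sum of squared distances from the vertices of $\sigma^*$ to $V$ drops by more than $\eta^2R^2$. Initially this sum is at most $\ell R^2$.

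While the harmed curves have mass more than $\eta$, such a step happens with probability at least $\eta/m$. So with probability at least $(\eta/(\ell m))^{O(\ell/\eta^2)}$ we stop at a subspace where they have mass at most $\eta$. Since $\pi$ lies in $V$, we have $d_F(P\sigma^*,\pi)\le d_F(\sigma^*,\pi)$. Apply Theorem~\ref{thm:cand} to $P\sigma^*$, with $\dim V=O(\ell/\eta^2)$.
\end{proof}

\section{$(1+\eps)$-Approximation for $(k,\ell)$-Median}\label{sec:k}

Algorithm~\ref{alg:k} computes a coarse solution $B$ and derives from it a distribution $p$ under which sets of small mass have small cost. It then generates many tuples of candidates and compares them on a sample. The parameters $\eta$, $Z$ and $s$ are fixed in the proof below.

\begin{algorithm}[H]
\caption{Approximation-Scheme for $(k,\ell)$-Median}\label{alg:k}
\begin{algorithmic}[1]
\Procedure{$(k,\ell)$-Median}{$T,k,\ell,\eps$}
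\State compute $\pi_\tau$ and $e_\tau$ for all $\tau\in T$ \Comment{Lemma~\ref{lem:simpl}}
\State $B\gets$ at most $k$ centers for the curves $\pi_\tau$ \Comment{Lemma~\ref{lem:seed}}
\State assign each $\tau$ to the $b_\tau\in B$ nearest to $\pi_\tau$, and let $n_\tau$ be the number of curves assigned to $b_\tau$
\State $D_\tau\gets e_\tau+d_F(\pi_\tau,b_\tau)$, $U\gets\sum_\tau D_\tau$; \textbf{if} $U=0$ \textbf{return} $B$
\State $p(\tau)\gets\frac{D_\tau}{2U}+\frac1{2k'n_\tau}$, where $k'$ is the number of centers in use
\For{$Z$ trials}
\For{$i=1,\dots,k$}
\State choose $\pi\in B$ and a power of two $\nu\in[1,n]$ uniformly at random
\State $c_i\gets\textsc{Candidate}(p,\pi,2U/(\eps\nu),\eta)$
\EndFor
\State record $\{c_1,\dots,c_k\}$
\EndFor
\State draw $\tau_1,\dots,\tau_s$ independently from $p$
\State \Return the recorded $C$ minimizing $\sum_j d_F(\tau_j,C)/p(\tau_j)$, with distances from Corollary~\ref{cor:eval}
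\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:kq}
For $\eps\le1/4$, Algorithm~\ref{alg:k} returns with probability at least $1/2$ a set of at most $k$ curves from $\X^d_\ell$ of cost at most $(1+O(\eps))\OPT$.
\end{theorem}
\begin{proof}
We have $d_F(\tau,b_\tau)\le D_\tau$, so $U\ge\OPT$. By Lemma~\ref{lem:simpl}, $\sum_\tau e_\tau\le24\OPT$, and the optimal cost for the curves $\pi_\tau$ is at most $25\OPT$. By Lemma~\ref{lem:seed} and Markov's inequality, $U\le K\cdot\OPT$ with probability at least $9/10$, for some $K=O(k)$. We assume this and $U>0$.

Let $C\subset\X^d_\ell$ have at most $k$ elements. Averaging the triangle-inequality over the curves assigned to $b_\tau$ gives $d_F(b_\tau,C)\le(U+\cost(T,C))/n_\tau$. Since $U\le K\cost(T,C)$, it follows that
\begin{equation}\label{eq:sens}
d_F(\tau,C)\le D_\tau+\frac{U+\cost(T,C)}{n_\tau}\le S\,p(\tau)\cost(T,C),\qquad S=2K+2k(K+1).
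\end{equation}
We set $\eta=\eps^2/(kS)$.

Let $c^*_i$ be the optimal centers and $T_i$ their clusters, omitting empty ones. By averaging over $T_i$, some $\pi\in B$ has $d_F(\pi,c^*_i)\le2U/|T_i|$. Call a trial \emph{successful} if for every $i$ it picks this $\pi$, picks $\nu$ with $\nu\le|T_i|<2\nu$, and obtains a curve $c_i$ that is $\eta$-good for $c^*_i$. Note that $R_i=2U/(\eps\nu)$ then satisfies $d_F(\pi,c^*_i)\le\eps R_i$. By Theorem~\ref{thm:cand}, a trial is successful with probability at least $(\eps/(k\ell))^{O(dk\ell)}(1+\log n)^{-k}$. So for some $Z=(k\ell/\eps)^{O(dk\ell)}(1+\log n)^k$, there is a successful trial with probability at least $9/10$.

Let $C$ be its result. Goodness for $\pi$ gives $d_F(c_i,c^*_i)\le(2\eps+\eta)R_i\le3\eps R_i$. We distinguish three kinds of curves $\tau\in T_i$.
\begin{itemize}
\item If $d_F(\tau,c^*_i)>R_i$, then $d_F(\tau,c_i)\le(1+3\eps)d_F(\tau,c^*_i)$.
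\item The exceptional curves of all clusters have mass at most $k\eta$. By \eqref{eq:sens} they cost at most $\eps\cost(T,C)$ in total.
\item Every other curve pays at most $\eta R_i$ more than in the optimum. In total this is at most $\sum_i\eta R_i|T_i|\le4k\eta U/\eps\le\eps\OPT$.
\end{itemize}
Hence $(1-\eps)\cost(T,C)\le(1+4\eps)\OPT$.

Finally, fix any recorded $C$. By \eqref{eq:sens}, each term of the sum in the last line of the algorithm lies in $[0,2S\cost(T,C)]$. Its expectation lies between $\cost(T,C)$ and $(1+\eps)\cost(T,C)$. By Hoeffding's inequality and a union bound, $s=O(S^2\eps^{-2}\log(2Z))$ samples estimate all recorded costs within a factor $1\pm2\eps$, with probability at least $9/10$.
\end{proof}

\begin{theorem}\label{thm:kt}
Algorithm~\ref{alg:k} has running-time $\ell^{O(1)}kd\,nm+(k\ell/\eps)^{O(dk\ell)}m$.
\end{theorem}
\begin{proof}
Computing $p$ takes time $\ell^{O(1)}dn(m+k)$, and a draw from $p$ takes time $O(1+\log n)$. By Theorem~\ref{thm:candtime} and Corollary~\ref{cor:eval}, the rest takes time $F(1+\log n)^{k+1}m$ with $F=(k\ell/\eps)^{O(dk\ell)}$. Now
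\[
F(1+\log n)^{k+1}\le F^2+(1+\log n)^{2k+2}\le F^2+n+(2k)^{O(k)},
\]
where the last step distinguishes whether $\log n$ exceeds a large multiple of $k^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:high}]
Run Algorithm~\ref{alg:k} independently $\lceil\log_2(1/\delta)\rceil$ times. Evaluate each result on all of $T$ with Corollary~\ref{cor:eval}, and return the best. Dividing $\eps$ by a constant gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:high}, generate the candidates by Corollary~\ref{cor:high} with $\eta/3$. The time after computing $p$ becomes $dF(1+\log n)^{k+1}$ with $F=(2m)^{(k\ell/\eps)^{O(1)}}$, and the same estimate applies.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We use the following consequence of the quasi-linear PCP theorem~\cite{Din} and the linear-size reductions of~\cite{PY,AK}.

\begin{lemma}\label{lem:pcp}
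There are a constant $\gamma>0$ and polynomial-time reductions that map a 3-CNF formula of size $s$ to each of the following instances, of size $s\log^{O(1)}s$.
\begin{enumerate}
\item A graph of maximum degree $3$ and an integer $k$. The smallest vertex cover has size at most $k$ if the formula is satisfiable, and at least $(1+\gamma)k$ otherwise.
\item A graph with $\mu$ edges and a number $\mu_0$. The maximum cut has size at least $\mu_0$ if the formula is satisfiable, and at most $\mu_0-\gamma\mu$ otherwise.
\end{enumerate}
\end{lemma}

In the first item we may assume that there are at most $3k$ edges, since otherwise there is no cover of size $k$. We may also assume that the graph is triangle-free. Indeed, subdividing every edge twice raises the size of a smallest cover by exactly the number of edges, so this only divides $\gamma$ by $4$.

The first reduction exploits that a short center can place its few zigzags at any of many positions along an edge.

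\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let the graph have edges $1,\dots,n$, and let $x_i=20i$ for $1\le i\le n+\ell'$. We use curves in $\R$ that run from $0$ to $20(n+\ell'+1)$. Such a curve has a \emph{zigzag of radius $\rho$} at $x_i$ if it goes up to $x_i+\rho$, returns to $x_i-\rho$, and then continues upwards. Radius $0$ means that there is no zigzag. If the radii of two such curves differ by at most $1$ at every $x_i$, their distance is at most $1$.

The input curve $\tau_i$ of edge $i$ has radius $3$ at $x_i$. It has radius $1$ at $x_j$ for each of the at most four edges $j$ adjacent to $i$, and at each of $x_{n+1},\dots,x_{n+\ell'}$. It has no other zigzags, so its complexity is at most $2\ell'+12$. For a vertex $v$ of the graph, let $\sigma_v$ have radius $2$ at $x_i$ for each edge $i\ni v$, and no other zigzags. Then $\sigma_v\in\X^1_8$ and $d_F(\sigma_v,\tau_i)\le1$ for $i\ni v$. Thus a vertex cover of size $k$ gives $\OPT\le n$.

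For the converse we need two observations. First, every $\sigma\in\X^1_{\ell'}$ has $d_F(\sigma,\tau_i)\ge1$. Otherwise, for each $j>n$, the consecutive points $x_j-5$, $x_j+1$, $x_j-1$ of $\tau_i$ are matched to points below, above and below $x_j$. So $\sigma$ has a vertex within distance $6$ of $x_j$. Together with its first vertex these are more than $\ell'$ vertices. Second, if the edges $i$ and $j$ are disjoint, then $d_F(\tau_i,\tau_j)\ge3$. Otherwise $\tau_j$ would pass from above $x_i$ to below $x_i$, which it does not.

Consequently, the curves at distance less than $3/2$ from one center belong to pairwise intersecting edges. As the graph is triangle-free, these edges have a common vertex. If every cover has size at least $(1+\gamma)k$, then any $k$ vertices leave at least $\gamma k\ge\gamma n/3$ edges uncovered. So any $k$ centers from $\X^1_{\ell'}$ cost at least $(1+\gamma/6)n$. This gap proves NP-hardness. The bound under ETH follows because $k\le s\log^{O(1)}s$.
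\end{proof}

Parts (b) and (c) use a common gadget. Given finite non-empty subsets $P_{ij}$ of the unit ball of $\R^D$, for rows $i=1,\dots,t$ and columns $j=1,\dots,J$, let
\[
\Phi(z)=\frac1t\sum_{i=1}^t\max_j\dist(z_j,P_{ij})^2 .
\]
Let $\Phi^*$ be its minimum over all $z_1,\dots,z_J$ in the unit ball.

\begin{lemma}\label{lem:gadget}
For every integer $h\ge2$ one can construct in polynomial time $3t$ curves in $\R^{D+1}$ with the following property. The cost of any curve that is a $(1+h^{-6})$-approximate $(1,3J)$-median, whatever its complexity, determines $\Phi^*$ up to an additive error of $8/h^2$.
\end{lemma}
\begin{proof}
Let $r=h^3$, let $\mathbf e$ be the first unit vector, and write $[z,y]_j=(z+j(r+3)\mathbf e,\,y)$ for $z\in\R^D$ and $y\in\R$. Put $o_j=[0,-1]_j$ and $q_j=[0,h+r]_j$. All our curves visit $o_1,\dots,o_J$ in order. An \emph{excursion} at $o_j$ goes straight to some point and back. The curve $\tau_i$ makes an excursion at $o_j$ to $[a,0]_j$ for every $a\in P_{ij}$. The curves $\varphi^+$ and $\varphi^-$ start at $[\pm r\mathbf e,-1]_1$, go to $o_1$, and make one excursion to $q_j$ at each $o_j$. The input consists of $\tau_1,\dots,\tau_t$ and $t$ copies each of $\varphi^+$ and $\varphi^-$.

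Let $\sigma_z\in\X^{D+1}_{3J}$ make one excursion to $[z_j,h]_j$ at each $o_j$. Then $d_F(\sigma_z,\varphi^\pm)\le\sqrt{r^2+1}$. We match its excursion at $o_j$ to the one for the nearest $a\in P_{ij}$. The other excursions of $\tau_i$ stay within $\sqrt2\le h$ of $o_j$. So $d_F(\sigma_z,\tau_i)^2\le h^2+\max_j\dist(z_j,P_{ij})^2$, and
\begin{equation}\label{eq:up}
\OPT/t\le2r+h+\Phi^*/(2h)+1/h^3\le3h^3 .
\end{equation}

Now let $\sigma$ be any curve, and let $r+\xi=\max(r,\max_j\dist(q_j,\sigma))$. The starting points and the points $q_j$ show that $d_F(\sigma,\varphi^+)+d_F(\sigma,\varphi^-)\ge2(r+\xi)$. For each $j$, choose $y_j\in B(q_j,r)$ within $\xi$ of $\sigma$. Then $d_F(\sigma,\tau_i)\ge\max_j\dist(y_j,\tau_i)-\xi$. Write $y_j=[z'_j,h_j]_j$, so that $h_j\ge h$ and $\norm{z'_j}\le r$. Let $z_j$ be the point of the unit ball closest to $z'_j$. We claim that
\[
\dist(y_j,\tau_i)^2\ge h^2+\dist(z_j,P_{ij})^2 .
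\]
The right side is at most $h^2+4$, and this bound is met by all points of $\tau_i$ outside the excursions at $o_j$. A point $[\lambda a,\lambda-1]_j$ of such an excursion, with $\lambda\in[0,1]$, has squared distance at least
\[
\norm{z_j-\lambda a}^2+h^2+4(1-\lambda)\ge h^2+\norm{z_j-a}^2
\]
from $y_j$. This proves the claim. Since $\sqrt{h^2+u}\ge h+u/(2h)-2/h^3$ for $u\in[0,4]$, the cost of $\sigma$ divided by $t$ is at least $2r+h+\Phi^*/(2h)-2/h^3$. Together with \eqref{eq:up}, a $(1+h^{-6})$-approximation of cost $\Gamma$ satisfies $2h(\Gamma/t-2r-h)-\Phi^*\in[-4/h^2,8/h^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Take the second instance of Lemma~\ref{lem:pcp}. Let $D=1$, and use one column per vertex. For each edge $uv$, create two rows. One has $\{1\}$ in column $u$ and $\{-1\}$ in column $v$, and the other has the opposite signs. All remaining entries are $\{-1,1\}$. Add $2w\mu$ rows with all entries $\{-1,1\}$, where $w=\lceil4/\gamma\rceil$.

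For $z\in\{-1,1\}^J$, the value $t\Phi(z)$ is $8\mu$ minus four times the size of the cut defined by $z$. For general $z$, let $\xi=\max_j\dist(z_j,\{-1,1\})$. Rounding $z$ to signs raises $t\Phi(z)$ by at most $2\mu(4\xi-w\xi^2)\le8\mu/w\le2\gamma\mu$. So the values of $t\Phi^*$ in the two cases are separated by at least $2\gamma\mu$. Since $t=2(1+w)\mu$, the gap in $\Phi^*$ is a positive constant. Apply Lemma~\ref{lem:gadget} with a large constant $h$, and note that $\ell=3J\le s\log^{O(1)}s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Consider a graph on $\nu$ vertices colored with $\kappa\ge3$ colors, in which we seek a clique with one vertex of each color. Under ETH there is no constant $c'$ such that this can be decided in time $O(\nu^{c'})$ for every fixed $\kappa$~\cite{CHKX}. Let $t=\binom\kappa2$ and $\zeta=1/(16t^2)$. Normalized random sign vectors in dimension $D=O(\zeta^{-2}\log\nu)$ give, with high probability, unit vectors $x_u$ with $|\langle x_u,x_v\rangle|\le\zeta$ for all vertices $u\ne v$.

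Use one column, and one row for each pair of colors. Its set consists of the points $(x_u+x_v)/2$ for the edges $uv$ between these colors, and we may assume that it is not empty. Then $\Phi^*$ is the minimum of
\[
\frac1t\sum_i\norm{a_i}^2-\Big\lVert\frac1t\sum_ia_i\Big\rVert^2
\]
over all choices of one point $a_i$ per row. Up to an error of $2\zeta$, this expression equals $1/2-\sum_u\deg(u)^2/(4t^2)$, where the degrees refer to the chosen edges. The degrees in each color class sum to $\kappa-1$. So $\sum_u\deg(u)^2$ equals $\kappa(\kappa-1)^2$ if the chosen edges form a clique, and is smaller by at least $2$ otherwise. The gap in $\Phi^*$ is therefore at least $1/(4t^2)$.

Lemma~\ref{lem:gadget} with $h=10t$ gives an instance with $\ell=3$, $m=O(\nu^2)$ and $d=D+1$, in which $n$ and $\eps$ depend only on $\kappa$. For fixed $\kappa$ we have $2^{o(d)}=\nu^{o(1)}$. An algorithm as in the statement would thus decide the clique problem in polynomial time, with an exponent independent of $\kappa$.
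\end{proof}

\section{Conclusion}

For fixed $k,\ell,d$ and $\eps$, the $(k,\ell)$-median problem under the continuous Fr\'echet distance can be $(1+\eps)$-approximated in linear time, without relaxing the complexity of the centers. Each of $k$, $\ell$ and $d$ must appear in the exponent. Our lower bounds treat these parameters one at a time. We do not know whether their product is needed, nor what the best dependence on $\eps$ is. The constants in our exponents are large, and we have not tried to reduce them. It also remains open whether an approximation-scheme polynomial in $k$ exists for some $2\le\ell<8$.

\end{document}
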